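\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{array}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Div}{div}

\title[Absolute continuity in periodic elasticity]
{Absolute continuity of the periodic elasticity operator with variable shear modulus for almost every Poisson ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spectrum of a periodic isotropic elastic medium in $\R^d$, $d\ge2$. Birman and Suslina proved that it is absolutely continuous when the shear modulus is constant. We prove that for every $C^{1,1}$ shear modulus and every bounded measurable density, the spectrum is purely absolutely continuous for all but countably many values of Poisson's ratio. An explicit bound on the gradient of the shear modulus rules out exceptional values altogether, under slightly more regularity. In the plane, the shear modulus may be merely measurable, and if it is $C^{1,1}$ the exceptional values lie in a finite set independent of the density.
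\end{abstract}

\maketitle

\section{Introduction and Main results}

Time-harmonic waves in an isotropic elastic medium filling $\R^d$, $d\ge2$, satisfy the Lam\'e system
\begin{equation}\label{eq:lame}
\partial_i\big(\mu(\partial_iu_j+\partial_ju_i)\big)+\partial_j(\lambda\,\partial_iu_i)+E\rho u_j=0,\qquad j=1,\dots,d.
\end{equation}
The unknown $u$ is the displacement, $E$ is the squared frequency, $\rho$ is the density, and $\lambda,\mu$ are the Lam\'e parameters, $\mu$ being the shear modulus. We sum over repeated indices $i,j$ and write $\ii$ for the imaginary unit.

Let $\Gamma\subset\R^d$ be a lattice of full rank, $\T=\R^d/\Gamma$, and let $\ell$ be the length of a shortest nonzero vector of $\Gamma$. Throughout the paper $\lambda,\mu,\rho\in L^\infty(\T)$ are real, and $\mu,\rho$ are bounded below by positive constants. A physical medium also satisfies
\begin{equation}\label{cond}
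\operatorname*{ess\,inf}\,(d\lambda+2\mu)>0 .
\end{equation}
In that case Korn's inequality shows that the form
\begin{equation}\label{eq:form}
\int 2\mu|\varepsilon(u)|^2+\lambda|\Div u|^2\,dx,\qquad \varepsilon(u)=\tfrac12(\nabla u+\nabla u^T),
\end{equation}
is closed on $H^1(\R^d;\C^d)$. It defines a self-adjoint operator $H_{\lambda,\mu,\rho}$ in $L^2(\R^d,\rho\,dx;\C^d)$. The question is whether the spectrum of this operator is purely absolutely continuous. The only possible obstruction is a \textit{flat band}, that is, a value $E$ at which Bloch waves exist for every quasimomentum. A flat band produces square integrable solutions of \eqref{eq:lame}, which are vibrations trapped in a crystal without defects.

\bigskip
\textbf{Arbitrary dimension.}
Thomas \cite{Thomas} excluded flat bands for periodic Schr\"odinger operators by moving the quasimomentum far into the complex domain. His method was later extended to magnetic potentials \cite{BS1,Sobolev} and to the isotropic Maxwell system \cite{Morame2}. Scalar operators with variable leading coefficients were treated in the plane in \cite{Morame1}, and under a reflection symmetry in \cite{Friedlander}. Results of generic type in other settings can be found in \cite{FL,Klopp,Generic}. We refer to \cite{Kuchment} for a survey.

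For elasticity, Birman and Suslina \cite{BS2} proved absolute continuity when the shear modulus is \textit{constant}. We know of no extension of their theorem to a general variable shear modulus. The difficulty is that $\nabla\mu$ couples shear and pressure waves, and this coupling does not become small at large complex quasimomenta.

We say that a medium has \textit{Poisson ratio} $\nu<\frac12$ if
\[
\lambda=\frac{2\nu}{1-2\nu}\,\mu,\qquad\text{equivalently}\qquad \lambda+\mu=\frac{\mu}{1-2\nu}.
\]
Condition \eqref{cond} then means that $\nu\in I_d:=\{\nu<\frac12:(d-2)\nu>-1\}$. In particular $I_3=(-1,\frac12)$. Our main theorem has no smallness or symmetry hypothesis.

\begin{thm}\label{thm:main}
Let $d\ge2$ and $\mu\in W^{2,\infty}(\T)$. Then for all but countably many Poisson ratios $\nu\in I_d$, the spectrum of $H_{\lambda,\mu,\rho}$ is purely absolutely continuous.

More generally, let $0\le\kappa\in L^\infty(\T)$ and $\lambda_t=t\kappa-\mu$. Every bounded subset of $[0,\infty)\times\R$ contains only finitely many pairs $(t,E)$ such that $(\lambda_t,\mu)$ satisfies \eqref{cond} and $E$ is an eigenvalue of $H_{\lambda_t,\mu,\rho}$.
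\end{thm}

The functions $\mu$ and $\rho$ are fixed here, and only one real number is varied. The next theorem gives a condition that can be checked on a single medium.

\begin{thm}\label{thm:explicit}
Let $d\ge2$, $\mu\in C^2(\T)$ and $\rho\in C(\T)$, and let $\lambda\in L^\infty(\T)$ satisfy \eqref{cond}. If
\begin{equation}\label{eq:crit}
\ell\,\Big\|\frac{\mu(\lambda+\mu)}{\lambda+2\mu}\Big\|_{\infty}\,\Big\|\nabla\frac1\mu\Big\|_{\infty}<\pi,
\end{equation}
then the spectrum of $H_{\lambda,\mu,\rho}$ is purely absolutely continuous.
\end{thm}

For constant $\mu$ the left-hand side of \eqref{eq:crit} is zero. The condition also allows a substantial variation of $\mu$. For example, let $\Gamma=\mathbb Z^3$ and $1/\mu=1+\frac A3\sum_{j}\cos2\pi x_j$ with $0\le A<1$. For Poisson ratio $\nu$, condition \eqref{eq:crit} reads $\max\mu/\min\mu<1+2\sqrt3\,(1-\nu)$. At $\nu=0.3$ this bound exceeds $3.4$.

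\bigskip
\textbf{Dimension two.}
In the plane the Laplacian factors into two Cauchy--Riemann operators, and Theorem \ref{thm:main} can be improved in two ways. The first covers composites with interfaces of arbitrary shape.

\begin{thm}\label{thm:plane}
Let $d=2$.
\begin{enumerate}
\item[(a)] The conclusions of Theorem \ref{thm:main} hold without the hypothesis $\mu\in W^{2,\infty}(\T)$.
\item[(b)] For every $\mu\in W^{2,\infty}(\T)$ there is a finite set $N\subset I_2$ such that $H_{\lambda,\mu,\rho}$ has purely absolutely continuous spectrum for every Poisson ratio $\nu\in I_2\setminus N$ and every density $\rho$.
\end{enumerate}
\end{thm}

For media with constant Poisson ratio, the results are summarized below.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Dimension & Shear modulus & Density & Exceptional Poisson ratios\\ \hline
$d\ge2$ & $W^{2,\infty}$ & $L^\infty$ & at most countably many\\ \hline
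$d\ge2$ & $C^2$ & $C^0$ & none satisfying \eqref{eq:crit}\\ \hline
$d=2$ & $L^\infty$ & $L^\infty$ & at most countably many\\ \hline
$d=2$ & $W^{2,\infty}$ & $L^\infty$ & at most finitely many\\ \hline
\end{tabular}
\end{center}
We do not prove absolute continuity for every isotropic medium: the theorems make no assertion at the exceptional values.

The proofs use solutions of \eqref{eq:lame} with a large complex linear phase, as in \cite{Thomas}. We split off a gradient part of the displacement, by a variant of the substitution that Eskin and Ralston \cite{ER} used to construct complex geometric optics solutions; see also \cite{NU}. Up to a small error, the system then reduces to one scalar equation for the pressure, in which all remaining coupling terms carry the factor $\lambda+\mu$. Hence there are no flat bands when $\lambda=-\mu$, whatever the shear modulus. This medium violates \eqref{cond}, but it is still elliptic, and analytic perturbation theory carries the conclusion back to the physical range. Theorems \ref{thm:explicit} and \ref{thm:plane}(b) come from a closer study of the scalar equation.

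\section{Arbitrary shear modulus: Proof of Theorem \ref{thm:main}}

We write $\|\cdot\|$ for the norm of $L^2(\T)$ and for the corresponding operator norm. The dual lattice is $\Gamma^*=\{\xi:\xi\cdot\Gamma\subset2\pi\mathbb Z\}$, and the dot product is bilinear. For $k\in\C^d$ put
\[
D=\nabla+\ii k,\qquad \Delta_k=D\cdot D.
\]
The operators $D_j$ commute, and $D(af)=aDf+f\nabla a$. A Bloch wave $e^{\ii k\cdot x}u(x)$ with $u\in H^1(\T;\C^d)$ solves \eqref{eq:lame} if and only if
\begin{equation}\label{eq:bloch}
D_i\big(\mu(D_iu_j+D_ju_i)\big)+D_j(\lambda\,D\cdot u)+E\rho u_j=0\quad\text{on }\T,\qquad j=1,\dots,d.
\end{equation}
We call $E\in\R$ a flat band if \eqref{eq:bloch} has a nonzero solution for every $k\in\R^d$.

\bigskip
\noindent\textbf{Step 1. Floquet theory.}
Call $(\lambda,\mu)$ \textit{coercive} if the form \eqref{eq:form}, integrated over $\T$, is at least $c\|\nabla u\|^2-C\|u\|^2$ on $H^1(\T;\C^d)$ for some $c,C>0$. This holds under \eqref{cond}. It also holds if $\mu$ is Lipschitz and $\lambda+\mu\ge0$, because an integration by parts turns the form into
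\[
\int_\T\mu|\nabla u|^2+(\lambda+\mu)|\Div u|^2-\big(\partial_i\mu\,\partial_ju_i-\partial_j\mu\,\Div u\big)\overline{u_j}\,dx.
\]
For a coercive pair and real $k$, replacing $\nabla$ by $D$ in \eqref{eq:form} gives a closed semibounded form on $H^1(\T;\C^d)$. The associated self-adjoint operator $H(k)$ in $L^2(\T,\rho\,dx;\C^d)$ has compact resolvent, and \eqref{eq:bloch} is its eigenvalue equation. The following lemma is standard; see \cite{BS1,Kuchment}.

\begin{lemma}\label{lem:floquet}
\textup{(i)} If $(\lambda,\mu)$ is coercive and $E$ is a flat band, then \eqref{eq:bloch} has a nonzero solution for every $k\in\C^d$.

\textup{(ii)} Under \eqref{cond}, the eigenvalues of $H_{\lambda,\mu,\rho}$ are exactly the flat bands, and there is no singular continuous spectrum.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:bloch} is an operator $H^1\to H^{-1}$ that depends polynomially on $k$. By coercivity it is a compact perturbation of a fixed isomorphism. The set of $k\in\C^d$ where it has a nontrivial kernel is therefore locally the zero set of a holomorphic function. So this set either is all of $\C^d$ or meets $\R^d$ in a null set. This proves (i).

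The operator $H_{\lambda,\mu,\rho}$ is unitarily equivalent to the direct integral of the $H(k)$ over a cell of $\Gamma^*$. Thus $E$ is one of its eigenvalues if and only if $E$ is an eigenvalue of $H(k)$ for a set of $k$ of positive measure. By the above dichotomy, this means that $E$ is a flat band. Finally, a direct integral of self-adjoint operators whose resolvents are compact and real-analytic in $k$ has no singular continuous spectrum \cite{FS}.
\end{proof}

\bigskip
\noindent\textbf{Step 2. Complex quasimomenta.}
The operator $\Delta_k$ multiplies $e^{\ii\xi\cdot x}$, $\xi\in\Gamma^*$, by $-(\xi+k)\cdot(\xi+k)$. When none of these numbers vanishes, put $G=\Delta_k^{-1}$. This operator maps $L^2$ into $H^2$ and commutes with $D$. We call a sequence of quasimomenta $k$ \textit{admissible} if, along it, $G$ is defined and
\begin{equation}\label{eq:adm}
\|G\|\to0,\qquad \|DG\|\le C.
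\end{equation}
The index of the sequence will be suppressed.

Admissible sequences are provided by the choice of Thomas \cite{Thomas}. Let $e$ be a unit vector with $\ell e\in\Gamma$, and take
\begin{equation}\label{eq:thomas}
k=\Big(\frac\pi\ell+\ii\tau\Big)e,\qquad \tau\in\R,\quad|\tau|\to\infty.
\end{equation}
For $\xi\in\Gamma^*$ and $p=\xi+\frac\pi\ell e$, the number $p\cdot e$ is an odd multiple of $\pi/\ell$. Moreover
\[
(\xi+k)\cdot(\xi+k)=|p|^2-\tau^2+2\ii\tau\,p\cdot e,
\]
so that $|\xi+k|^2=|p|^2+\tau^2\le|(\xi+k)\cdot(\xi+k)|+2\tau^2$. It follows that
\begin{equation}\label{eq:Gbound}
\|G\|\le\frac{\ell}{2\pi|\tau|},\qquad \|DG\|^2\le\|G\|+2\tau^2\|G\|^2,
\end{equation}
which gives \eqref{eq:adm}.

If $a\in W^{2,\infty}(\T)$ is positive, we have the Liouville identity
\[
D\cdot(aDf)=a^{1/2}(\Delta_k-q)(a^{1/2}f),\qquad q=a^{-1/2}\Delta a^{1/2}\in L^\infty(\T).
\]
Far enough along an admissible sequence, $\|q\|_\infty\|G\|\le\frac12$. A Neumann series then shows that $D\cdot(aDf)=\varphi$ has a unique solution $f\in H^1$ for each $\varphi\in L^2$, and that
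\begin{equation}\label{eq:liouville}
f\in H^2(\T),\qquad\|f\|\le C\|G\|\,\|\varphi\|.
\end{equation}

\bigskip
\noindent\textbf{Step 3. Reduction to a scalar equation.}
Set
\begin{equation}\label{eq:notation}
m=\frac1\mu,\qquad \sigma=\log\mu,\qquad \beta=\frac{\mu(\lambda+\mu)}{\lambda+2\mu},\qquad h=\Delta\sigma-E\rho m,
\end{equation}
and define two operators on scalar functions by
\begin{equation}\label{eq:KR}
KF=\nabla m\cdot DGF-GD\cdot(F\nabla m),\qquad RF=GD\cdot(mh\,DGF).
\end{equation}

\begin{lemma}\label{lem:reduction}
Let $\mu\in W^{2,\infty}(\T)$ and $\lambda+\mu\ge0$, and suppose that $E$ is a flat band. Then far enough along any admissible sequence there are $F\in L^2(\T)$ with $\|F\|=1$ and
\begin{equation}\label{eq:scalar}
\|F+\beta(K+R)F\|\le C\|G\|,
\end{equation}
where $C$ does not depend on the member of the sequence.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:floquet}(i), equation \eqref{eq:bloch} has a solution $u\ne0$. In this proof, subscripts on $\mu$, $m$ and $\sigma$ denote ordinary derivatives. Put
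\[
v=D\cdot u,\qquad P=(\lambda+\mu)v+\nabla\mu\cdot u\in L^2(\T).
\]
In the sense of distributions,
\begin{align*}
D_i(\mu D_ju_i)&=\mu_iD_ju_i+D_j(\mu v)-\mu_jv\\
&=D_j(\nabla\mu\cdot u+\mu v)-\mu_{ij}u_i-\mu_jv.
\end{align*}
Hence \eqref{eq:bloch} can be written as
\begin{equation}\label{eq:u}
D\cdot(\mu Du_j)+D_jP=\mu_jv+\mu_{ij}u_i-E\rho u_j.
\end{equation}

By Step 2 there is $f\in H^2(\T)$ with $D\cdot(mDf)=mP$. Define
\[
F=\Delta_kf,\qquad z=u+mDf\in H^1(\T;\C^d),\qquad \eta=D\cdot z.
\]
Then $f=GF$, so $\|Df\|\le C\|F\|$. Since $\mu\nabla m=-\nabla\sigma$, we have
\begin{equation}\label{eq:Pv}
P=F-\nabla\sigma\cdot Df,\qquad v=\eta-mP,
\end{equation}
and
\begin{align*}
D\cdot\big(\mu D(mD_jf)\big)&=D_i(D_iD_jf-\sigma_iD_jf)\\
&=D_jP+\sigma_{ij}D_if-(\Delta\sigma)D_jf.
\end{align*}
Add this identity to \eqref{eq:u}. The term $D_jP$ cancels, and we obtain
\[
D\cdot(\mu Dz_j)=\mu_jv+\mu_{ij}u_i-E\rho u_j+\sigma_{ij}D_if-(\Delta\sigma)D_jf.
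\]
On the right we substitute $u=z-mDf$ and, by \eqref{eq:Pv},
\[
\mu_jv=\mu_j\eta-\sigma_jF+\sigma_i\sigma_jD_if.
\]
Because $\sigma_{ij}+\sigma_i\sigma_j=m\mu_{ij}$, the result is
\begin{equation}\label{eq:z}
D\cdot(\mu Dz_j)=\mu_j\eta-\sigma_jF-hD_jf+\mu_{ij}z_i-E\rho z_j.
\end{equation}

Next we solve for $\eta$. Multiply \eqref{eq:z} by $m$ and use the identities
\begin{align*}
mD\cdot(\mu Dz_j)&=\Delta_kz_j+\sigma_iD_iz_j,\\
\sigma_iD_iz_j-\sigma_j\eta&=D_i(\sigma_iz_j-\sigma_jz_i)-(\Delta\sigma)z_j+\sigma_{ij}z_i.
\end{align*}
With the bounded matrix $V=\nabla\sigma\otimes\nabla\sigma+hI$, this gives
\[
\Delta_kz_j+D_i(\sigma_iz_j-\sigma_jz_i)=m_jF-mh\,D_jf+(Vz)_j.
\]
Apply $D_j$ and sum over $j$. The second term disappears by antisymmetry, so
\begin{equation}\label{eq:eta}
\eta=GD\cdot\big(F\nabla m-mh\,Df+Vz\big).
\end{equation}
In particular $\|\eta\|\le C(\|F\|+\|z\|)$. Applying \eqref{eq:liouville} to \eqref{eq:z}, we get $\|z\|\le C\|G\|(\|F\|+\|z\|)$. Since $\|G\|\to0$, eventually
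\begin{equation}\label{eq:zsmall}
\|z\|\le C\|G\|\,\|F\|.
\end{equation}
If $F$ were zero, then $f$, $z$ and $u$ would all vanish. We may therefore normalize $u$ so that $\|F\|=1$.

It remains to use the definition of $P$. As $\nabla\mu\cdot u=\nabla\mu\cdot z-\nabla\sigma\cdot Df$, this definition and \eqref{eq:Pv} give
\[
F=(\lambda+\mu)v+\nabla\mu\cdot z.
\]
By \eqref{eq:Pv} and \eqref{eq:eta},
\[
v=\eta-mF-\nabla m\cdot Df=-mF-(K+R)F+GD\cdot(Vz).
\]
Insert this into the preceding equation and divide by $1+(\lambda+\mu)m\ge1$. We find
\[
F+\beta(K+R)F=\beta\,GD\cdot(Vz)+\frac{\mu}{\lambda+2\mu}\,\nabla\mu\cdot z.
\]
Now \eqref{eq:scalar} follows from \eqref{eq:adm} and \eqref{eq:zsmall}.
\end{proof}

\bigskip
\noindent\textbf{Step 4. The medium $\lambda=-\mu$.}
If $\lambda=-\mu$, then $\beta=0$ and \eqref{eq:scalar} reads $1\le C\|G\|$. This is impossible along an admissible sequence. Thus for every $\mu\in W^{2,\infty}(\T)$ and every density $\rho$,
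\begin{equation}\label{eq:endpoint}
\text{the medium $(-\mu,\mu,\rho)$ has no flat band.}
\end{equation}

\bigskip
\noindent\textbf{Step 5. Continuation in the parameter.}

\begin{lemma}\label{lem:cont}
Let $J\subset\R$ be an interval containing $0$. Suppose that $(\lambda_t,\mu_t)$ depends affinely on $t$ and is coercive for every $t\in J$, and that $(\lambda_0,\mu_0,\rho)$ has no flat band. Then the set
\[
\mathcal F=\{(t,E)\in J\times\R:\ E\text{ is a flat band of }(\lambda_t,\mu_t,\rho)\}
\]
has no accumulation point in $J\times\R$. In particular it is at most countable.
\end{lemma}

\begin{proof}
Coercivity is an open condition, so we may enlarge $J$ to an open interval. Fix $k\in\R^d$. The operators $H_t(k)$ form a self-adjoint holomorphic family of type (B) with compact resolvent. By the Rellich--Kato theorem \cite[Chapter VII, Theorem 3.9 and Remark 4.22]{Kato}, there are functions $E_n(\cdot,k)$, $n\in\mathbb N$, real-analytic on all of $J$, whose values at each $t$ list the eigenvalues of $H_t(k)$ with multiplicity.

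Every point $(t_*,E_*)\in J\times\R$ has a neighborhood that meets only finitely many of their graphs. Indeed, for $t$ near $t_*$, the total multiplicity of the spectrum of $H_t(k)$ in a small interval about $E_*$ is constant. It is accounted for by the finitely many graphs through $(t_*,E_*)$.

Suppose that distinct points $(t_r,E^{(r)})\in\mathcal F$ converge to $(t_*,E_*)\in J\times\R$. Taking $k=0$ and passing to a subsequence, we find an index $n$ with $E^{(r)}=E_n(t_r,0)$ for all $r$. The numbers $t_r$ are then distinct. Now let $k\in\R^d$ be arbitrary. Each $E^{(r)}$ is an eigenvalue of $H_{t_r}(k)$, so there is $n'$ with $E^{(r)}=E_{n'}(t_r,k)$ for infinitely many $r$. By the identity theorem, $E_n(\cdot,0)=E_{n'}(\cdot,k)$ on $J$. Setting $t=0$, we see that $E_n(0,0)$ is an eigenvalue of $H_0(k)$. As $k$ was arbitrary, $E_n(0,0)$ is a flat band of $(\lambda_0,\mu_0,\rho)$, a contradiction.
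\end{proof}

Take $J=[0,\infty)$, $\lambda_t=t\kappa-\mu$ and $\mu_t=\mu$. These pairs are coercive by Step 1, and there is no flat band at $t=0$ by \eqref{eq:endpoint}. Lemmas \ref{lem:cont} and \ref{lem:floquet}(ii) give the second assertion of Theorem \ref{thm:main}. The first follows by choosing $\kappa=\mu$ and $t=(1-2\nu)^{-1}$, since there is no singular continuous spectrum. This proves Theorem \ref{thm:main}.

\section{The explicit condition: Proof of Theorem \ref{thm:explicit}}

Condition \eqref{cond} implies $\lambda+\mu>0$, so Lemma \ref{lem:reduction} applies. We estimate the operators $R$ and $K$ along the quasimomenta \eqref{eq:thomas}.

\bigskip
\noindent\textbf{Step 1. The operator $R$.}
For $g\in L^\infty(\T)$ put $R_gF=GD\cdot(g\,DGF)$. By \eqref{eq:adm} we have $\|R_g\|\le C\|g\|_\infty$, uniformly for large $|\tau|$. If $g$ is smooth, then $D\cdot(gDf)=\Delta_k(gf)-D\cdot(f\nabla g)$, and hence
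\[
R_gF=g\,GF-GD\cdot\big((GF)\nabla g\big).
\]
So $\|R_g\|\to0$ for smooth $g$, and by uniform approximation for every continuous $g$. Under the hypotheses of the theorem $mh$ is continuous. Therefore
\begin{equation}\label{eq:R}
\|R\|\to0.
\end{equation}

\bigskip
\noindent\textbf{Step 2. The operator $K$.}
We claim that for every real Lipschitz vector field $b$ on $\T$,
\begin{equation}\label{eq:sharp}
\limsup_{|\tau|\to\infty}\|b\cdot DG\|\le\frac{\ell}{2\pi}\|b\|_\infty.
\end{equation}
Let $\|F\|=1$ and $f=GF$. Write $D=D^0-\tau e$ with $D^0=\nabla+\ii\frac\pi\ell e$. The computation of the symbol that led to \eqref{eq:Gbound} gives
\begin{equation}\label{eq:fbounds}
\|f\|\le\frac{\ell}{2\pi|\tau|},\qquad\|D^0f\|\le C,\qquad\|e\cdot D^0f\|\le\frac1{2|\tau|}.
\end{equation}
All error terms below are uniform in $F$. Decompose $b=b_0e+b'$ with $b'\cdot e=0$. By \eqref{eq:fbounds}, the function $b\cdot Df$ differs from $b'\cdot D^0f-\tau b_0f$ by $O(|\tau|^{-1})$ in $L^2$. Since $2\operatorname{Re}(\bar fD^0f)=\nabla|f|^2$, an integration by parts gives
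\[
\|b'\cdot D^0f-\tau b_0f\|^2=\int_\T|b'\cdot D^0f|^2+\tau^2b_0^2|f|^2+\tau\Div(b_0b')|f|^2\,dx.
\]
The last term contributes $O(|\tau|^{-1})$, and the first is at most $\psi|D^0f|^2$, where $\psi=|b'|^2$. To estimate it, multiply the equation
\[
D^0\cdot D^0f-2\tau\,e\cdot D^0f+\tau^2f=F
\]
by $\psi\bar f$, integrate, and take real parts. This yields
\begin{align*}
&\int_\T\psi\big(|D^0f|^2-\tau^2|f|^2\big)\,dx\\
&\qquad=\operatorname{Re}\int_\T\tau(e\cdot\nabla\psi)|f|^2-\bar f\,\nabla\psi\cdot D^0f-\psi\bar fF\,dx=O(|\tau|^{-1}),
\end{align*}
again by \eqref{eq:fbounds}. Altogether,
\[
\|b\cdot Df\|^2\le\tau^2\int_\T|b|^2|f|^2\,dx+O(|\tau|^{-1})\le\Big(\frac{\ell}{2\pi}\Big)^2\|b\|_\infty^2+O(|\tau|^{-1}),
\]
which is \eqref{eq:sharp}.

The adjoint of $F\mapsto GD\cdot(Fb)$ is the operator $-b\cdot DG$ at the quasimomentum $\bar k$, that is, with $\tau$ replaced by $-\tau$. So it obeys the same bound. Taking $b=\nabla m$ in \eqref{eq:KR}, we obtain
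\begin{equation}\label{eq:K}
\limsup_{|\tau|\to\infty}\|K\|\le\frac\ell\pi\|\nabla m\|_\infty.
\end{equation}

\bigskip
\noindent\textbf{Step 3. Conclusion.}
By \eqref{eq:R}, \eqref{eq:K} and \eqref{eq:crit}, for every fixed $E$ we have
\[
\limsup_{|\tau|\to\infty}\|\beta(K+R)\|\le\frac\ell\pi\|\beta\|_\infty\|\nabla m\|_\infty<1.
\]
This is incompatible with \eqref{eq:scalar}. Hence there is no flat band, and Lemma \ref{lem:floquet}(ii) proves Theorem \ref{thm:explicit}.

\section{The planar case: Proof of Theorem \ref{thm:plane}}

For any vector $a=(a_1,a_2)$ write $a_\pm=a_1\pm\ii a_2$. Then $a\cdot b=\frac12(a_+b_-+a_-b_+)$ and $\Delta_k=D_+D_-$.

\bigskip
\noindent\textbf{Step 1. A different choice of quasimomenta.}
The numbers $k_+$ and $k_-$ are independent coordinates on $\C^2$. Fix $p\in\R^2\setminus\Gamma^*$, let $\zeta$ tend to infinity in $\Gamma^*$, and define $k$ by
\[
k_+=p_+,\qquad k_-=(p+\zeta)_-.
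\]
Let $S_\pm$ be the compact operator that multiplies $e^{\ii\xi\cdot x}$ by $1/(\ii(\xi+p)_\pm)$, and let $U$ be multiplication by $e^{\ii\zeta\cdot x}$. Then
\[
D_+^{-1}=S_+,\qquad D_-^{-1}=U^*S_-U.
\]
By the Riemann--Lebesgue lemma, $U\to0$ weakly. So if $A$ is a fixed compact operator, both $U^*AU$ and its adjoint tend to zero strongly. If $B$ is another fixed compact operator, it follows that
\begin{equation}\label{eq:decouple}
\|(U^*AU)B\|+\|B(U^*AU)\|\to0.
\end{equation}
In particular,
\begin{equation}\label{eq:mixed}
\|D_+^{-1}gD_-^{-1}\|+\|D_-^{-1}gD_+^{-1}\|\to0\qquad\text{for every }g\in L^\infty(\T).
\end{equation}
Since $G=D_+^{-1}D_-^{-1}$ and $D_\pm G=D_\mp^{-1}$, the sequence is admissible.

\bigskip
\noindent\textbf{Step 2. Measurable shear modulus.}
We need new proofs of coercivity and of \eqref{eq:endpoint}. With $\partial_\pm=\partial_1\pm\ii\partial_2$, we have pointwise
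\begin{align*}
2|\varepsilon(u)|^2-|\Div u|^2&=|\partial_1u_1-\partial_2u_2|^2+|\partial_1u_2+\partial_2u_1|^2\\
&=\tfrac12\big(|\partial_+u_+|^2+|\partial_-u_-|^2\big).
\end{align*}
By Parseval's identity, the integral of this nonnegative function over $\T$ equals $\|\nabla u\|^2$. Hence every pair with $\lambda+\mu\ge0$ is coercive, with no regularity assumption on $\mu$.

Let $\lambda=-\mu$. Adding $\pm\ii$ times the second equation of \eqref{eq:bloch} to the first gives
\[
D_\mp(\mu D_\pm u_\pm)+E\rho u_\pm=0,
\]
and therefore
\[
u_\pm=-E\,D_\pm^{-1}mD_\mp^{-1}(\rho u_\pm).
\]
By \eqref{eq:mixed}, this forces $u_+=u_-=0$ when $|\zeta|$ is large. Lemma \ref{lem:floquet}(i) now shows that $(-\mu,\mu,\rho)$ has no flat band. Part (a) follows from Lemmas \ref{lem:cont} and \ref{lem:floquet}(ii), applied to $\lambda_t=t\kappa-\mu$ as before.

\bigskip
\noindent\textbf{Step 3. Finiteness of the exceptional set.}
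Let $\mu\in W^{2,\infty}(\T)$. Along the sequence of Step 1, the operators \eqref{eq:KR} are
\begin{align*}
R&=\tfrac12\big(D_+^{-1}mh\,D_-^{-1}+D_-^{-1}mh\,D_+^{-1}\big),\\
K&=K_++U^*K_-U,\qquad K_\pm=\tfrac12\big((\partial_\pm m)S_\pm-S_\pm(\partial_\pm m)\big).
\end{align*}
By \eqref{eq:mixed}, $\|R\|\to0$ for every $E$ and $\rho$. The operators $K_\pm$ are compact and do not depend on $\zeta$, $E$, $\rho$ or $\lambda$. Since multiplication by $\beta$ commutes with $U$, \eqref{eq:decouple} gives
\begin{equation}\label{eq:factor}
I+\beta(K+R)=(I+\beta K_+)\,U^*(I+\beta K_-)U+o(1)
\end{equation}
in operator norm.

For Poisson ratio $\nu$ we have $\beta=\mu/(2-2\nu)$. Define
\[
N=\{\nu\in I_2:\ 2\nu-2\text{ is an eigenvalue of }\mu K_+\text{ or of }\mu K_-\}.
\]
We have $|2\nu-2|>1$ on $I_2$, and a compact operator has only finitely many eigenvalues outside the unit disc. So $N$ is finite, and it does not depend on $\rho$. If $\nu\notin N$, both operators $I+\beta K_\pm$ are invertible. By \eqref{eq:factor}, the operator $I+\beta(K+R)$ then has a uniformly bounded inverse for large $|\zeta|$. This is incompatible with \eqref{eq:scalar}, so there is no flat band. Lemma \ref{lem:floquet}(ii) gives part (b), and Theorem \ref{thm:plane} is proved.

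\end{document}
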